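\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\surface}{\mathcal S}
\newcommand{\Even}{\mathcal E}
\newcommand{\tf}{\Gamma_{\mathrm{tf}}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Anticommuting Spins and Non-Backtracking Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper gives a short proof of the formula that expresses the
  Ising partition function of a graph on a surface of any genus through
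  closed non-backtracking walks. The spins in the high temperature
  expansion are replaced by anticommuting ones, and a single
  commutation identity then generates the walks. The proof uses no
  determinants or Pfaffians, no decomposition of subgraphs into loops,
  and no formula for the self-intersections of a curve.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Kac and Ward~\cite{KacWard} proposed solving the planar Ising model by
counting closed walks with a sign given by their turning number. Their
idea was developed by Sherman~\cite{Sherman} and by Dolbilin et
al.~\cite{Dolbilin}, and was extended to graphs on surfaces by
Loebl~\cite{Loebl} and Cimasoni~\cite{Cimasoni}.
Helmuth~\cite{Helmuth} derived the formula on surfaces from the theory
of heaps of pieces, and it is his formulation that is proved here.

The shortest earlier proofs we know are those of Lis~\cite{Lis} and of
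Aizenman and Warzel~\cite{AizenmanWarzel} in the plane, and that of
Chelkak, Cimasoni and Kassel~\cite{CCK} in any genus. Each has two
combinatorial stages. First the terms that repeat an edge are
eliminated, by cancellation lemmas in~\cite{Lis}, by a discriminant
calculation in~\cite{AizenmanWarzel}, and by passing to a Pfaffian
in~\cite{CCK}. Then the surviving terms are matched with even
subgraphs, by a reduction to trivalent graphs in~\cite{Lis} and by a
signed sum over pairings at each vertex in~\cite{AizenmanWarzel,CCK}.
In positive genus there is a third stage, which relates the turning
numbers of a family of curves to its crossings and its homology class.
This is done with Johnson's theorem~\cite{Johnson} on spin structures
in~\cite{Cimasoni,CCK}, with Whitney's formula for a planar drawing
in~\cite{LoeblSomberg}, and with surgery on curves in~\cite{Helmuth}.

The proof in this paper starts from the subgraphs instead of the walks.
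The generating function of even subgraphs is the average of
$\prod_{xy}(1+K_{xy}\sigma_x\sigma_y)$ over commuting spins with
$\sigma_x^2=1$. If the spins anticommute, the same product counts even
subgraphs with signs. Moving one spin through the product produces one
step of a non-backtracking walk, and iterating this identity replaces
both combinatorial stages. The third stage disappears for the same
reason: the sign of a subgraph is now a product in an algebra, so it is
determined by its values on generators of the cycle space. The only
theorem about turning numbers that the proof needs is that the boundary
of a disc turns once.

Several of the ingredients are old. Anticommuting variables were
applied to the Ising model by Kaufman~\cite{Kaufman} and by Hurst and
Green~\cite{HurstGreen}, and edge operators like ours appear in Bravyi
and Kitaev~\cite{BravyiKitaev}. Commuting an operator around a trace is
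the device in Gaudin's proof of Wick's theorem~\cite{Gaudin}. That
fermionic observables invert the Kac--Ward matrix is
known~\cite{LisObservable,CCK}, and our commutation identity can be seen
as an operator form of this fact. That reordering anticommuting
variables gives a quadratic refinement of the intersection pairing is
known from Gaiotto and Kapustin~\cite{GaiottoKapustin}. The final
summation over homology is that of~\cite[Lemma~2.10]{LoeblMasbaum}. The
contribution here is the proof assembled from these ingredients.

\subsection{Statement of Results}
\label{sec:statement}

Let $G=(V,E)$ be a finite graph without loops or multiple edges, with a
variable $K_e$ for each edge. A set of edges is an \emph{even subgraph}
if it meets every vertex an even number of times. The even subgraphs
form a group $\Even(G)$ under symmetric difference, written $+$. Put
$K^H=\prod_{e\in H}K_e$. When $K_{xy}=\tanh L_{xy}$, the identity
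$e^{L_{xy}\sigma_x\sigma_y}=(1+K_{xy}\sigma_x\sigma_y)\cosh L_{xy}$
gives the high temperature expansion of the Ising partition function:
\begin{equation}
  \label{eq:HTE}
  \sum_{\sigma\in\{\pm1\}^V}\exp\Big(\sum_{xy\in E}L_{xy}\sigma_x\sigma_y\Big)
  =2^{\abs V}\Big(\prod_{e\in E}\cosh L_e\Big)\sum_{H\in\Even(G)}K^H .
\end{equation}

A \emph{walk} with $\abs\gamma=n\geq1$ steps is a sequence
$\gamma=(\gamma_0,\dots,\gamma_n)$ in which consecutive vertices are
adjacent. Put $K^\gamma=\prod_{j=0}^{n-1}K_{\gamma_j\gamma_{j+1}}$. The
walk is \emph{non-backtracking} if $\gamma_{j-1}\neq\gamma_{j+1}$ for
$0<j<n$. It is \emph{tail free} if, in addition, $\gamma_n=\gamma_0$
and $\gamma_{n-1}\neq\gamma_1$. The set of tail free walks is $\tf(G)$,
and their indices are read modulo $n$.

Suppose $G$ is embedded without crossings in a closed oriented surface
$\surface$ of genus $g$ with a Riemannian metric. After an isotopy the
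edges are smooth arcs that leave each vertex in distinct directions.
Write $\ab{\cdot,\cdot}$ for the intersection pairing on
$H_1(\surface,\Z_2)$, which counts transverse crossings modulo $2$.
Fix smooth simple closed curves $e^k_1,e^k_2$, $1\le k\le g$, that form
a symplectic basis: $\ab{e^k_1,e^k_2}=1$, and all other pairs have
pairing $0$. Define $\Z_2$-valued functions on $H_1(\surface,\Z_2)$ by
\begin{equation}
  \label{eq:q-c}
  q(\alpha)=\sum_{k=1}^g\Big(\ab{\alpha,e^k_1}+\ab{\alpha,e^k_2}
  +\ab{\alpha,e^k_1}\ab{\alpha,e^k_2}\Big),\qquad c(\alpha)=g+q(\alpha).
\end{equation}
Expanding in the basis shows that
\begin{equation}
  \label{eq:quadratic}
  q(\alpha+\beta)=q(\alpha)+q(\beta)+\ab{\alpha,\beta},\qquad q(e^k_i)=1 .
\end{equation}

Turning numbers are measured against a vector field, following
Reinhart~\cite{Reinhart}. Fix a point $p$ lying neither on $G$ nor on a
basis curve, and a nowhere zero vector field $X$ on
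$\surface\setminus\{p\}$. The \emph{turning number} $\tau(\gamma)$ of a
piecewise smooth closed curve without cusps is $1/2\pi$ times the total
change in the angle from $X$ to its tangent. A corner contributes its
exterior angle, taken in $(-\pi,\pi)$. The field is normalized so that
\begin{equation}
  \label{eq:normalization}
  \tau(e^k_i)\text{ is even for all $i$ and $k$.}
\end{equation}
This is possible because giving $X$ an extra full turn across a thin
annulus around $e^k_i$ adds $\ab{e^k_i,\gamma}$ to $\tau(\gamma)$
modulo $2$. In the plane one takes $p=\infty$ and $X$ constant.
In~\cite{Helmuth} the turning number is introduced through a formula of
McIntyre and Cairns~\cite{McIntyreCairns} instead;
Appendix~\ref{sec:regions} checks that the two agree modulo $2$.

For $\alpha\in H_1(\surface,\Z_2)$ and $\gamma\in\tf(G)$ let
$w_\alpha(\gamma)=(-1)^{\tau(\gamma)+\ab{\alpha,\gamma}}K^\gamma$. The
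main result is~\cite[Theorem~1.2]{Helmuth}.

\begin{theorem}
  \label{thm:main}
  For every graph $G$ embedded in a surface $\surface$ of genus $g$,
  \begin{equation*}
    \sum_{H\in\Even(G)}K^H=\frac1{2^g}\sum_{\alpha\in H_1(\surface,\Z_2)}
    (-1)^{c(\alpha)}\exp\bigg(-\sum_{\gamma\in\tf(G)}
    \frac{w_\alpha(\gamma)}{2\abs\gamma}\bigg)
  \end{equation*}
  as formal power series in the variables $K_e$.
\end{theorem}

The proof evaluates each exponential separately. In determinant form
this evaluation appears in~\cite{Cimasoni} and
in~\cite[Theorem~4.2]{CCK}.

\begin{theorem}
  \label{thm:twisted}
  For every $\alpha\in H_1(\surface,\Z_2)$,
  \begin{equation*}
    \exp\bigg(-\sum_{\gamma\in\tf(G)}\frac{w_\alpha(\gamma)}{2\abs\gamma}\bigg)
    =\sum_{H\in\Even(G)}(-1)^{q(H)+\ab{\alpha,H}}K^H .
  \end{equation*}
\end{theorem}

The sums over walks converge absolutely for small $K$. By
Theorem~\ref{thm:twisted} the exponentials are polynomials, so
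Theorem~\ref{thm:main} and~\eqref{eq:HTE} determine the Ising partition
function for all couplings.

\section{Proofs}
\label{sec:proofs}

\subsection{Outline of Proofs}
\label{sec:outline}

Section~\ref{sec:preliminaries} introduces the anticommuting spins, and
with them a sign $b_H$ for even subgraphs and a sign $\sgn(\gamma)$ for
tail free walks. Three steps follow.
\begin{itemize}
\item Section~\ref{sec:walks} expands $\log\sum_Hb_HK^H$ in tail free
  walks. No embedding is involved.
\item Section~\ref{sec:signs} shows that on a surface $\sgn(\gamma)$ is
  $(-1)^{\tau(\gamma)}$, and that $b_H$ obeys the same product rule as
  $(-1)^{q(H)}$.
\item Section~\ref{sec:main} compares $b_H$ with $(-1)^{q(H)}$ on faces
  and basis curves, and sums over $\alpha$.
\end{itemize}

\subsection{Preliminaries}
\label{sec:preliminaries}

Fix a total order $<$ on $E$, and a sign
$\eps_{xy}=-\eps_{yx}\in\{\pm1\}$ for each ordered pair of adjacent
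vertices. For now both are arbitrary. For distinct edges $xy$ and $yz$
let $s_{xyz}=1$ if $xy<yz$, and $s_{xyz}=-1$ otherwise. For a tail free
walk with $n$ steps put
\begin{equation}
  \label{eq:sgn}
  \sgn(\gamma)=\prod_{j=0}^{n-1}\eps_{\gamma_j\gamma_{j+1}}\,
  s_{\gamma_j\gamma_{j+1}\gamma_{j+2}} .
\end{equation}

We work in the Clifford algebra, over the real formal power series in
the $K_e$, with one generator $\psi_x$ for each vertex and relations
\begin{equation*}
  \psi_x^2=1,\qquad\psi_x\psi_y=-\psi_y\psi_x\quad(x\neq y).
\end{equation*}
It has a basis of monomials, one for each subset of $V$. Let $\tr A$ be
the coefficient of $1$ in $A$. Then $\tr AB=\tr BA$, since for basis
monomials both sides vanish unless $A=B$.

For an edge $e=xy$ put $b_e=\eps_{xy}\psi_x\psi_y$, which is symmetric
in $x$ and $y$, and put $T_e=1+K_eb_e$. For $H\subset E$ let
\begin{equation*}
  b_H=\prod_{e\in H}b_e,\qquad P=\prod_{e\in E}T_e,
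\end{equation*}
with the factors in increasing order from left to right. Up to sign,
$b_H$ is the product of the $\psi_x$ over the vertices of odd degree in
$H$. Hence $b_H=\pm1$ if $H$ is even, $\tr b_H=0$ otherwise, and
\begin{equation*}
  F:=\tr P=\sum_{H\in\Even(G)}b_HK^H .
\end{equation*}

\subsection{From Anticommuting Spins to Walks}
\label{sec:walks}

For adjacent $x$ and $y$, let $P_{x\to y}$ be the product $P$ with the
factor $T_{xy}$ replaced by $\psi_y$.

\begin{lemma}
  \label{lem:step}
  For all adjacent $x$ and $y$,
  \begin{equation}
    \label{eq:step}
    P_{x\to y}=\tfrac12(\psi_yP+P\psi_y)
    +\sum_{z\colon yz\in E,\ z\neq x}s_{xyz}\,\eps_{yz}K_{yz}\,P_{y\to z}.
  \end{equation}
\end{lemma}
\begin{proof}
  The generator $\psi_y$ commutes with $T_e$ when $y\notin e$. For an
  edge $yz$,
  \begin{equation*}
    \psi_yT_{yz}+T_{yz}\psi_y=2\psi_y,\qquad
    \psi_yT_{yz}-T_{yz}\psi_y=2\eps_{yz}K_{yz}\psi_z .
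  \end{equation*}
  Write $P=AT_{xy}B$. The first relation gives
  $P_{x\to y}=\frac12A\psi_yT_{xy}B+\frac12AT_{xy}\psi_yB$. Move
  $\psi_y$ to the far left in the first term and to the far right in
  the second. By the second relation, passing a factor $T_{yz}$ of $A$
  leaves behind the term $-\eps_{yz}K_{yz}P_{y\to z}$, and passing a
  factor $T_{yz}$ of $B$ leaves behind $+\eps_{yz}K_{yz}P_{y\to z}$.
\end{proof}

\begin{proposition}
  \label{prop:walks}
  For any order $<$ and any signs $\eps$,
  \begin{equation}
    \label{eq:walks}
    \sum_{H\in\Even(G)}b_HK^H
    =\exp\bigg(-\sum_{\gamma\in\tf(G)}\frac{\sgn(\gamma)K^\gamma}{2\abs\gamma}\bigg).
  \end{equation}
\end{proposition}
\begin{proof}
  Let $uv$ be the first edge, with its endpoints named in either order.
  As $T_{uv}$ is the leftmost factor of $P$,
  \begin{equation*}
    K_{uv}\frac{\partial F}{\partial K_{uv}}
    =\eps_{uv}K_{uv}\tr(\psi_uP_{u\to v}).
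  \end{equation*}
  Multiply~\eqref{eq:step} by $\psi_u$ and take the trace. The first
  term on the right becomes
  $\frac12\tr\big((\psi_u\psi_y+\psi_y\psi_u)P\big)$, which is $F$ if
  $y=u$ and $0$ otherwise. Every other term carries a factor $K_{yz}$,
  so the relation can be iterated in formal power series. Starting from
  $P_{u\to v}$, this gives
  \begin{equation}
    \label{eq:iterated}
    K_{uv}\frac{\partial F}{\partial K_{uv}}
    =F\sum_{\gamma}K^\gamma\prod_{j=0}^{n-1}\eps_{\gamma_j\gamma_{j+1}}
    \prod_{j=0}^{n-2}s_{\gamma_j\gamma_{j+1}\gamma_{j+2}},
  \end{equation}
  where $n=\abs\gamma$ and the sum is over non-backtracking walks with
  $\gamma_0=\gamma_n=u$ and $\gamma_1=v$.

  Reversal permutes the walks with $\gamma_{n-1}=v$ and flips each of
  their $2n-1$ signs, so these walks contribute zero. The others are
  the tail free walks with first step $(u,v)$. For them the sign
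  in~\eqref{eq:iterated} lacks one factor of~\eqref{eq:sgn}, namely
  $s_{\gamma_{n-1}uv}$, which is $-1$ because $uv$ is the first edge.
  Since $F$ has constant term $1$, it follows that
  \begin{equation}
    \label{eq:derivative}
    K_{uv}\frac{\partial\log F}{\partial K_{uv}}
    =-\sum_{\gamma\in\tf(G)\colon(\gamma_0,\gamma_1)=(u,v)}\sgn(\gamma)K^\gamma .
  \end{equation}

  Moving the first edge to the end of the order does not change $F$,
  because the trace is cyclic. It does not change $\sgn(\gamma)$
  either, because it flips two factors $s$ for each traversal of that
  edge. Any edge can be made first by such moves,
  so~\eqref{eq:derivative} holds for every ordered pair $(u,v)$ of
  adjacent vertices. Summing over these pairs gives
  \begin{equation*}
    2\sum_{e\in E}K_e\frac{\partial\log F}{\partial K_e}
    =-\sum_{\gamma\in\tf(G)}\sgn(\gamma)K^\gamma .
  \end{equation*}
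  The operator $\sum_eK_e\,\partial/\partial K_e$ multiplies a monomial
  by its degree, and~\eqref{eq:walks} follows.
\end{proof}

The reversal in this proof is the only cancellation between walks in
the paper. The same sign change is used in~\cite{Lis,AizenmanWarzel}.

\subsection{The Signs on a Surface}
\label{sec:signs}

Suppose now that $G$ is embedded in $\surface$. Call the order $<$
\emph{compatible} if the edges at each vertex, listed in increasing
order, go once counterclockwise around that vertex. The first lemma
turns angles into signs, much as the Kac--Ward matrix is made real
in~\cite{CCK}.

\begin{lemma}
  \label{lem:turning}
  If the order is compatible, the signs $\eps$ can be chosen so that
  $\sgn(\gamma)=(-1)^{\tau(\gamma)}$ for all $\gamma\in\tf(G)$.
\end{lemma}
\begin{proof}
  Let $\theta_{xy}$ be the angle at $x$ from $X$ to the edge $xy$. By
  compatibility, the angles at each $x$ can be taken to be real numbers
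  that increase with the edge and differ by less than $2\pi$. The
  exterior angle of $(x,y,z)$ at $y$ is then
  \begin{equation*}
    \theta_{yz}-\theta_{yx}-\pi s_{xyz},
  \end{equation*}
  as this number is correct modulo $2\pi$ and lies in $(-\pi,\pi)$.
  Along the edge from $x$ to $y$ the tangent starts at angle
  $\theta_{xy}$ and ends at angle $\theta_{yx}+\pi$ modulo $2\pi$. It
  therefore turns by
  \begin{equation*}
    \theta_{yx}-\theta_{xy}+\pi m_{xy}
  \end{equation*}
  for an odd integer $m_{xy}$, and $m_{yx}=-m_{xy}$. Define
  $\eps_{xy}\in\{\pm1\}$ by $\eps_{xy}\equiv m_{xy}\pmod 4$, so that
  $\eps_{yx}=-\eps_{xy}$. Around a tail free walk the $\theta$'s
  cancel, which leaves
  \begin{equation*}
    \tau(\gamma)=\sum_{j=0}^{n-1}\tfrac12\big(m_{\gamma_j\gamma_{j+1}}
    -s_{\gamma_j\gamma_{j+1}\gamma_{j+2}}\big).
  \end{equation*}
  The $j$th term is even exactly when the $j$th factor
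  of~\eqref{eq:sgn} is $1$.
\end{proof}

\begin{lemma}
  \label{lem:product}
  If the order is compatible, then
  $b_Hb_{H'}=(-1)^{\ab{H,H'}}b_{H+H'}$ for all $H,H'\in\Even(G)$.
\end{lemma}
\begin{proof}
  We have $b_e^2=-1$. For $e\neq f$, the elements $b_e$ and $b_f$
  anticommute if $e$ and $f$ share an endpoint, and commute otherwise.
  Sorting the factors therefore gives $b_Hb_{H'}=(-1)^Nb_{H+H'}$, where
  $N$ is the number of pairs $(e,f)\in H\times H'$ that share an
  endpoint and satisfy $f\le e$.

  It remains to deform $H$ so that it crosses $H'$ exactly $N$ times;
  see Figure~\ref{fig:push}. Draw a small circle around each vertex
  $x$, and mark a point $\tilde x$ on it after the last edge at $x$ and
  before the first. For $e=xy\in H$, follow the circle counterclockwise
  from $\tilde x$ and stop just short of $e$. This arc crosses exactly
  the edges $f<e$ at $x$. Do the same at $y$. Each arc ends to the
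  right of $e$ as seen from its own vertex, so the two arcs end on
  opposite sides of $e$. Join them by an arc that runs along $e$ and
  crosses it once. The resulting paths, one for each $e\in H$, form a
  cycle homologous to $H$ that crosses $H'$ transversally $N$ times.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \draw (0,0) -- (5,0);
    \draw (0,0) -- (115:1.3);
    \draw (0,0) -- (225:1.3);
    \draw (0,0) -- (290:1.3);
    \draw (5,0) -- ++(90:1.3);
    \draw (5,0) -- ++(290:1.3);
    \draw[dashed,thick] (170:.7) arc (170:345:.7)
      -- (4.324,0.181) arc (165:10:.7);
    \fill (0,0) circle (2pt);
    \fill (5,0) circle (2pt);
    \draw[fill=white] (170:.7) circle (2pt);
    \draw[fill=white] (5.689,0.122) circle (2pt);
    \node[above right] at (0,0) {$x$};
    \node[below left] at (5,0) {$y$};
    \node[left] at (170:.75) {$\tilde x$};
    \node[right] at (5.74,0.122) {$\tilde y$};
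    \node[above] at (1.6,0) {$e$};
  \end{tikzpicture}
  \caption{The deformed copy of $e$ (dashed) crosses the earlier edges
    at $x$, the edge $e$ itself, and the earlier edges at $y$.}
  \label{fig:push}
\end{figure}

\subsection{Proof of the Main Theorem}
\label{sec:main}

We use Hopf's Umlaufsatz~\cite{Hopf} in the following form: a piecewise
smooth simple closed curve without cusps that bounds a disc in
$\surface\setminus\{p\}$ has turning number $\pm1$.

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
  It is enough to treat $\alpha=0$. The general case follows by
  representing $\alpha$ by curves transverse to $G$ and changing the
  sign of $K_e$ once for each crossing with $e$.

  We may add vertices and edges to $G$, since the new variables can be
  set to zero afterwards. We may also subdivide an edge $e$ into $e'$
  and $e''$, since this makes the substitution $K_e=K_{e'}K_{e''}$ on
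  both sides. To see this for the sum over walks, note that the
  distinct cyclic shifts of $\gamma$ together contribute
  $w_0(\gamma)/2r$, where $r$ is the largest integer such that $\gamma$
  is an $r$-fold repetition, and that subdivision does not change $r$.

  Put the basis curves in general position and enlarge $G$ to a
  triangulation of $\surface$ whose edges cover the basis curves and
  miss $p$. Then subdivide every edge once, so that each edge contains
  exactly one vertex of the triangulation. Order the edges by taking
  these vertices one at a time and going counterclockwise around each.
  This order is compatible, as there is nothing to check at a vertex of
  degree two. Choose $\eps$ by Lemma~\ref{lem:turning}.
  Proposition~\ref{prop:walks} now reads
  \begin{equation}
    \label{eq:almost}
    \exp\bigg(-\sum_{\gamma\in\tf(G)}\frac{w_0(\gamma)}{2\abs\gamma}\bigg)
    =\sum_{H\in\Even(G)}b_HK^H ,
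  \end{equation}
  and we must show that $\phi(H)=(-1)^{q(H)}b_H$ is always $1$.

  By~\eqref{eq:quadratic} and Lemma~\ref{lem:product}, $\phi$ is a
  homomorphism from $\Even(G)$ to $\{\pm1\}$. If $C$ is a simple cycle,
  the coefficient of $K^C$ on the left of~\eqref{eq:almost} comes only
  from the $2\abs C$ walks that go once around $C$. Hence
  $b_C=-(-1)^{\tau(C)}$. If $C$ bounds a face not containing $p$, then
  $\tau(C)=\pm1$ and $q(C)=0$. If $C$ is a basis curve, then $\tau(C)$
  is even and $q(C)=1$. In both cases $\phi(C)=1$.

  These cycles generate $\Even(G)$. Indeed, every even subgraph is a
  sum of basis curves and face boundaries, and the boundary of the face
  containing $p$ is the sum of the other face boundaries. Thus
  $\phi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:twisted} and~\eqref{eq:quadratic}, the right-hand
  side is a sum over $H\in\Even(G)$ in which $K^H$ has coefficient
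  \begin{equation*}
    \frac1{2^g}\sum_\alpha(-1)^{c(\alpha)+q(H)+\ab{\alpha,H}}
    =\frac1{2^g}\sum_\alpha(-1)^{c(\alpha+H)}
    =\frac1{2^g}\sum_\alpha(-1)^{c(\alpha)} .
  \end{equation*}
  By~\eqref{eq:q-c} the last sum is a product of $g$ factors, each
  equal to $\sum_{a,b\in\Z_2}(-1)^{1+a+b+ab}=2$. The coefficient is
  therefore $1$.
\end{proof}

\appendix
\section{The Turning Number in Terms of Regions}
\label{sec:regions}

This appendix is not used in the proofs. It verifies that the formula of
McIntyre and Cairns~\cite{McIntyreCairns}, which serves as the definition
in~\cite{Helmuth}, gives the turning number of
Section~\ref{sec:statement} modulo~$2$.

Round the corners of a tail free walk and perturb it to a generic smooth
curve $\gamma$. This does not change $\tau$. As in~\cite{Helmuth},
suppose $\gamma=\sum n^k_ie^k_i$ in integer homology. Add
$\abs{n^k_i}$ parallel copies of each $e^k_i$, oriented so that the
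whole family is null-homologous. Label the complementary regions by
integers so that the region containing $p$ has label $0$, and the label
rises by one when a curve is crossed from right to left. Let $A_j$ be
the closure of the union of the regions labelled $j$.

\begin{proposition}
  \label{prop:regions}
  $\sum_jj\,\chi(A_j)\equiv\tau(\gamma)\pmod2$, where $\chi$ is the
  Euler characteristic.
\end{proposition}
\begin{proof}
  The labels around a crossing are $j+1,j,j-1,j$ for some $j$. Resolve
  the crossing in the way that respects orientations. The two new
  corners have opposite exterior angles, so the total turning number is
  unchanged. The point at which the two sectors labelled $j$ touch is
  thickened to a band, so no Euler characteristic changes. We may
  therefore assume that the curves are simple and disjoint.

  For $j\neq0$ the field $X$ is defined and nonzero on $A_j$. By the
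  Poincar\'e--Hopf theorem, $\chi(A_j)$ is then the total turning number
  of $\partial A_j$, oriented with $A_j$ on its left. A curve with
  labels $j+1$ on its left and $j$ on its right thus contributes
  $(j+1)-j=1$ times its turning number to the sum. Hence
  $\sum_jj\,\chi(A_j)=\tau(\gamma)-\sum n^k_i\tau(e^k_i)$,
  and~\eqref{eq:normalization} completes the proof.
\end{proof}

\begin{remark}
  In~\cite{Helmuth} the label jumps by $n^k_i$ across a single copy of
  $e^k_i$. We have read such a jump as $\abs{n^k_i}$ parallel unit
  jumps. Some such convention is needed: without it, a straight curve of
  class $2e^1_1+e^1_2$ on the flat torus would receive an odd value,
  whereas its turning number in~\cite[Section~2.4.4]{Helmuth} is zero.
\end{remark}

\end{document}
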